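\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gain}{gain}

\title{Augmenting Paths and Identities of Plactic Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aird's semigroup identities for the plactic monoid of rank $n$, using Greene's theorem and augmenting paths in a grid in place of tropical representations. The proof lowers the exponent in these identities from $\floor{n^2/4}$ to $\floor{n/2}$. We deduce directly that plactic monoids of different ranks generate different varieties. We also show that the exponent cannot be lowered to $1$ when $n \geq 4$, and that for these $n$ the plactic monoid of rank $n$ fails an identity of the $n \times n$ upper triangular tropical matrices.
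\end{abstract}

\maketitle

\section{Introduction}

The plactic monoid $\Pb_n$ of rank $n$ is the monoid of semistandard Young tableaux with entries at most $n$. Its multiplication comes from the insertion algorithm of Schensted \cite{Schensted}, its presentation is due to Knuth \cite{Knuth}, and its general theory was developed by Lascoux and Sch\"utzenberger \cite{LS}. Greene \cite{Greene} showed how to read the shape of the tableau of a word from unions of non-decreasing subwords.

Most of what is known about the identities of $\Pb_n$ has come from comparing it with $UT_n(\T)$, the semigroup of $n \times n$ upper triangular tropical matrices. Kubat and Okni\'nski \cite{KO} found an identity for $\Pb_3$, and tropical representations of $\Pb_3$ followed in \cite{Cain,IzhPlactic}. Johnson and Kambites \cite{JK} then gave a faithful tropical representation of $\Pb_n$, of dimension $2^n$, for every $n$. They placed the variety generated by $\Pb_n$ between those generated by $UT_n(\T)$ and $UT_{\floor{n^2/4}+1}(\T)$.

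After treating rank $4$ in \cite{AirdFour}, Aird \cite[Theorem 4.1]{Aird} proved that $\Pb_n$ satisfies
\begin{equation} \label{identity}
(q^h a q^h)[ab,ba] = (q^h b q^h)[ab,ba]
\end{equation}
whenever $q \in \{a,b\}^*$ has all words of length $n-1$ among its factors and $h = \floor{n^2/4}$. Here the brackets denote the substitution $a \mapsto ab$, $b \mapsto ba$. It follows that the varieties generated by the monoids $\Pb_n$ are all distinct. The proof in \cite{Aird}, which is the only one we know of, works inside the representation of Johnson and Kambites. It needs a bound on chains in the lattice of subsets of $\{1,\dots,n\}$, lemmas for splitting intervals and paths in that lattice, and a recursion with three cases.

In this paper we prove \eqref{identity} for every $h \geq \floor{n/2}$, quoting nothing beyond the classical description of $\Pb_n$ by tableaux and Greene's theorem. A largest union of $k$ non-decreasing subwords corresponds to an optimal flow of $k$ paths through a grid with $n$ levels, and one passes from $k$ to $k \pm 1$ along a single augmenting path. Where the old flow is horizontal, the augmenting path can only climb. It therefore changes level at most $n-1$ times on each visit, and these changes fit into one copy of $q$ at either end of the horizontal region. The theorem follows by induction, starting from $k=0$ and from $k=n$.

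The ingredients have earlier sources. Augmenting paths are standard \cite{FF}, and Frank \cite{Frank} applied network flows to unions of chains in a poset; see also \cite{BF}. The grid is the usual last passage picture of Greene's theorem \cite{DNV}. Moving at most $n-1$ transitions into a word containing all short factors is the idea behind Izhakian's identities for $UT_n(\T)$ \cite{IzhTri}, and Aird also moves transitions into a spare copy of $q$. Our contribution is to apply this idea to an augmenting path, rather than to all $k$ paths at once.

We also prove that, for $n \geq 4$, the identity \eqref{identity} with $h=1$ holds in $UT_n(\T)$ but can fail in $\Pb_n$. This gives a negative answer to \cite[Question 4.6]{Aird}, which asks whether the two semigroups generate the same variety for some $n \geq 4$.

There are three further sections. Section~\ref{prelim} fixes notation and states Greene's theorem. Section~\ref{flows} sets up the grid and proves three lemmas. Section~\ref{identities} deduces the main theorem and then turns to varieties.

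\section{Preliminaries} \label{prelim}

Let $\N = \{1,2,\dots\}$ and $[n] = \{1,\dots,n\}$. The words over an alphabet $\Sigma$ form the monoid $\Sigma^*$, and the non-empty ones form $\Sigma^+$. A word $w$ has length $|w|$, has the letter $w_p$ in position $p$, and contains $|w|_c$ copies of the letter $c$. Two words have the \emph{same content} if each letter occurs equally often in both. A \emph{scattered subword} is a subsequence of the letters of a word, and a \emph{factor} is a subsequence in consecutive positions.

For $w \in \{a,b\}^*$, we obtain $w[A,B]$ by substituting $A$ for $a$ and $B$ for $b$. A semigroup \emph{satisfies} the identity $u=v$, where $u,v \in \{a,b\}^+$, if $u[A,B] = v[A,B]$ for all its elements $A$ and $B$. Two semigroups generate the same \emph{variety} exactly when they satisfy the same identities, in any number of variables. With $n$ fixed, we call $q \in \{a,b\}^*$ \emph{full} if every word over $\{a,b\}$ of length $n-1$, and hence every shorter one, is a factor of $q$.

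The semigroup $UT_n(\T)$ consists of the $n \times n$ matrices over $\mathbb{R} \cup \{-\infty\}$ with $-\infty$ below the diagonal, multiplied by the rule $(XY)_{ij} = \max_k (X_{ik}+Y_{kj})$. It plays no part in the proof of the main theorem.

Schensted insertion turns a word $W \in [n]^*$ into a semistandard tableau $P(W)$, and $\Pb_n$ is the quotient of $[n]^*$ in which words with the same tableau are identified. For $k \geq 0$, let $g_k(W)$ be the largest number of positions of $W$ that can be covered by $k$ non-decreasing scattered subwords, some of which may be empty.

\begin{theorem}[Greene {\cite{Greene}; see also \cite[Section 3.1]{Fulton}}] \label{greene}
The $k$ longest rows of $P(W)$ contain $g_k(W)$ boxes in total.
\end{theorem}

Let $W^{(j)}$ be the word left when the letters greater than $j$ are deleted from $W$. Such letters never bump a letter of $[j]$ during insertion, so the entries of $P(W)$ that lie in $[j]$ form $P(W^{(j)})$. The shapes of these tableaux determine $P(W)$. Hence
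\begin{equation} \label{criterion}
V = W \text{ in } \Pb_n \iff g_k(V^{(j)}) = g_k(W^{(j)}) \text{ for all } j,k \in [n].
\end{equation}

\section{Plactic Flows} \label{flows}

Throughout this section, $W \in [n]^+$ is a word of length $m$, and $N_i(t)$ is the number of copies of $i$ among its first $t$ letters.

\begin{definition}
The \emph{grid} of $W$ is the digraph with a node $(t,i)$ for each \emph{time} $t \in \{0,\dots,m\}$ and \emph{level} $i \in [n]$, with \emph{horizontal} edges $(t-1,i) \to (t,i)$ and \emph{vertical} edges $(t,i) \to (t,i+1)$. Its \emph{source} is $(0,1)$ and its \emph{sink} is $(m,n)$. For each $t \in [m]$, the edge $(t-1,W_t) \to (t,W_t)$ is \emph{marked}.

A \emph{$k$-flow} is a function $f$ from the edges to the non-negative integers whose net outflow is $k$ at the source, $-k$ at the sink and $0$ at every other node. Its \emph{weight} $\wt(f)$ is the sum of $\min(f(e),1)$ over the marked edges $e$.
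\end{definition}

The grid has no directed cycles, so the $k$-flows are the sums of $k$ directed paths from the source to the sink. A set of marked edges lies on one such path exactly when the corresponding scattered subword of $W$ is non-decreasing. Thus the largest weight of a $k$-flow is $g_k(W)$, and we call a $k$-flow of this weight \emph{optimal}.

Given a flow $f$, an \emph{$f$-walk} is a walk that may traverse any edge forwards, and may traverse an edge $e$ backwards if $f(e) > 0$. The \emph{gain} of a step along $e$ is the change in $\wt(f)$ caused by adding $1$ to $f(e)$ for a forward step, or subtracting $1$ for a backward step. On a marked edge, a forward step gains $1$ if $f(e)=0$ and a backward step gains $-1$ if $f(e)=1$; all other steps gain $0$. The gain of a walk is the sum of the gains of its steps. If $\pi$ uses no edge twice, we write $f+\pi$ for the result of making all these changes, so that $\wt(f+\pi) = \wt(f) + \gain(\pi)$.

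The first lemma is the usual augmenting path argument, which we include for completeness.

\begin{lemma} \label{augment}
Let $f$ be an optimal $k$-flow and let $k' = k \pm 1$ be non-negative. Call an $f$-walk \emph{augmenting} if it has gain at least $g_{k'}(W) - g_k(W)$ and runs from source to sink (when $k' > k$) or from sink to source (when $k' < k$). Then:
\begin{enumerate}
\item[(i)] there is an augmenting walk with no repeated node;
\item[(ii)] for every augmenting walk $\gamma$, some optimal $k'$-flow agrees with $f$ on all edges not used by $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f'$ be an optimal $k'$-flow. The difference $f'-f$ carries one unit between the source and the sink in the required direction. So there is a path $\pi$ in that direction, with no repeated node, which goes forwards only where $f'>f$ and backwards only where $f'<f$. Then $\pi$ is an $f$-walk and $f'-\pi$ is a $k$-flow. On each edge, the values of $f+\pi$ and $f'-\pi$ lie between those of $f$ and $f'$ and have the same sum. Since $x \mapsto \min(x,1)$ is concave,
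\[ \gain(\pi) = \wt(f+\pi) - \wt(f) \geq \wt(f') - \wt(f'-\pi) \geq g_{k'}(W) - g_k(W). \]

(ii) Let $\delta$ be an $f$-walk that is a simple cycle. If it goes along one edge $e$ and back, then $f(e)>0$ and neither step has positive gain. Otherwise $f+\delta$ is a $k$-flow, and $f$ is optimal. In both cases $\gain(\delta) \leq 0$. Deleting cycles from $\gamma$ therefore leaves an augmenting walk $\pi$ with no repeated node, and $f+\pi$ is the required flow.
\end{proof}

The second lemma is the only place where fullness is used. It is a form of the argument behind the identities in \cite{IzhTri}.

\begin{lemma} \label{move}
Let $w = qzq$, where $q$ is full and $z \in \{a,b\}^*$. Let $p_1 < \dots < p_s$ be positions of $w$ with $s \leq n-1$, and let $c_1,\dots,c_s \in \mathbb{R}$. Then there are positions $p'_1 < \dots < p'_s$, all in the two copies of $q$, such that $w_{p'_i} = w_{p_i}$ for each $i$ and $\sum_i c_i(p'_i - p_i) \geq 0$.
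\end{lemma}

\begin{proof}
Choose $j \in \{0,\dots,s\}$ to minimise $c_1 + \dots + c_j$. Then $c_i + \dots + c_j \leq 0$ for $i \leq j$, and $c_{j+1} + \dots + c_i \geq 0$ for $i > j$. As $q$ is full, $w_{p_1} \cdots w_{p_j}$ occurs in the first copy of $q$, say at positions $\alpha+1,\dots,\alpha+j$ of $w$, and $w_{p_{j+1}} \cdots w_{p_s}$ occurs in the second, say at positions $\beta+j+1,\dots,\beta+s$. Put
\[ p'_i = \min(p_i,\alpha+i) \text{ for } i \leq j, \qquad p'_i = \max(p_i,\beta+i) \text{ for } i > j. \]
These positions increase strictly, lie in the copies of $q$, and carry the right letters. Since $p_i - i$ is non-decreasing, $\delta_i = |p'_i-p_i|$ is non-decreasing for $i \leq j$ and non-increasing for $i > j$. Setting $\delta_0 = \delta_{s+1} = 0$ and summing by parts, we find that $\sum_i c_i(p'_i-p_i)$ equals
\[ -\sum_{i \leq j} (\delta_i - \delta_{i-1})(c_i + \dots + c_j) + \sum_{i > j} (\delta_i - \delta_{i+1})(c_{j+1} + \dots + c_i) \geq 0. \qedhere \]
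\end{proof}

Now suppose that $W = w[A,B]$, where $A,B \in [n]^+$ have the same content and length $d$. The $p$th letter of $w$ then occupies the times from $(p-1)d$ to $pd$, and we say that the times $t$ with $(p-1)d < t \leq pd$ form \emph{block} $p$. Consider an occurrence of a factor of $w$, occupying the times from $T$ to $T'$. A flow is \emph{flat} on this factor if it vanishes on all vertical edges at times strictly between $T$ and $T'$. In that case it is constant along each level from time $T$ to time $T'$.

\begin{lemma} \label{step}
Let $q$ be full, and suppose that an optimal $k$-flow $f$ is flat on a factor $qzq$ of $w$. If $k' = k \pm 1$ is non-negative, then some optimal $k'$-flow is flat on the middle factor $z$.
\end{lemma}

\begin{proof}
Let $qzq$ occupy the times from $T$ to $T'$, and let $\gamma$ be an augmenting walk with no repeated node. Each vertical step of $\gamma$ at a time strictly between $T$ and $T'$ belongs to an \emph{excursion}: a subwalk whose two ends have times in $\{T,T'\}$ and whose other nodes have times strictly between $T$ and $T'$. By Lemma~\ref{augment}(ii), it is enough to replace each excursion by an $f$-walk with the same ends, at least the same gain, and no vertical step at a time strictly inside $z$.

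Fix an excursion with at least one vertical step. As $f$ is flat, all its vertical steps go upwards, so their number $r$ is at most $n-1$. Let $t_1,\dots,t_r$ be their times, in the order in which they are taken, and let $t_0$ and $t_{r+1}$ be the times of the two ends. For $0 \leq j \leq r$, the excursion runs straight from time $t_j$ to time $t_{j+1}$ along some level $i_j$, either forwards or backwards. Since $f$ is constant along that level, the gain of this run is
\begin{equation} \label{run}
\varepsilon_j \bigl( N_{i_j}(t_{j+1}) - N_{i_j}(t_j) \bigr),
\end{equation}
where $\varepsilon_j \in \{0,1\}$ depends only on the level and the direction of the run.

Let $p_1 < \dots < p_s$ be the blocks containing $t_1,\dots,t_r$, so that $s \leq n-1$. Suppose that $p'_1 < \dots < p'_s$ are blocks of $qzq$ with $w_{p'_\nu} = w_{p_\nu}$ for each $\nu$. Keep the ends of the excursion fixed, and move each vertical step at a time $t_j$ in block $p_\nu$ to the time $t'_j = t_j + d(p'_\nu - p_\nu)$. This preserves every weak inequality among $t_0,\dots,t_{r+1}$. So each run keeps its direction or becomes empty, and we obtain an $f$-walk to which \eqref{run} applies with the same $\varepsilon_j$. Moreover, blocks $p_\nu$ and $p'_\nu$ carry the same word and all blocks have the same content, so
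\[ N_i(t'_j) - N_i(t_j) = |A|_i \, (p'_\nu - p_\nu) \quad \text{for all } i \in [n]. \]
The gain therefore changes by $\sum_\nu c_\nu (p'_\nu - p_\nu)$, for integers $c_\nu$ that do not depend on the choice of $p'_1,\dots,p'_s$. By Lemma~\ref{move}, we can choose these blocks in the two copies of $q$ so that the change is non-negative.
\end{proof}

\section{Plactic Identities} \label{identities}

We now prove the main theorem. Since $\floor{n^2/4} \geq \floor{n/2}$ for all $n \in \N$, it contains \cite[Theorem 4.1]{Aird}.

\begin{theorem} \label{main}
Let $n \in \N$, let $q \in \{a,b\}^*$ have all words of length $n-1$ among its factors, and let $h \geq \floor{n/2}$. Put $u = q^haq^h$ and $v = q^hbq^h$. Then $\Pb_n$ satisfies $u[ab,ba] = v[ab,ba]$.
\end{theorem}

\begin{proof}
For $x,y \in [n]^*$, the words $xy$ and $yx$ have the same content, and they still do after the letters greater than some $j$ are deleted. By \eqref{criterion}, it therefore suffices to show that $g_k(u[A,B]) = g_k(v[A,B])$ whenever $k \in [n]$ and $A,B \in [n]^+$ have the same content.

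Consider the grid of $u[A,B]$. The zero flow is an optimal $0$-flow. The $n$ paths that cross the whole grid along the $n$ levels cover every marked edge, so their sum is an optimal $n$-flow. Both flows are flat on all of $u$. Each application of Lemma~\ref{step} changes the number of paths by one and gives up one copy of $q$ at each end. As $k$ is within $\floor{n/2} \leq h$ of $0$ or of $n$, we reach an optimal $k$-flow $f$ that is flat on the central letter $a$.

The grid of $v[A,B]$ differs only in the marks on the central block. There $f$ is constant along each level, and each level has the same number of marks in both grids. So $f$ has the same weight in both, and $g_k(u[A,B]) \leq g_k(v[A,B])$. Exchanging the roles of $u$ and $v$ gives the reverse inequality.
\end{proof}

\begin{remark}
A de Bruijn word \cite{dB} is a full word of length $2^{n-1}+n-2$, so Theorem~\ref{main} gives identities of length $4\floor{n/2}(2^{n-1}+n-2)+2$. For $n=6$ this is $434$, compared with $1298$ in \cite{Aird}.
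\end{remark}

The rest of the paper concerns varieties. To falsify identities we use the following lemma, which takes the place of the factor lemma of \cite{AirdFour} and of \cite[Theorem 4.4]{JK}, and is in the same spirit as those results.

\begin{lemma} \label{test}
Let $\ell \geq n \geq 2$, and let $\sigma_i,\beta_i$ be integers for $i \in [n-1]$. For $w \in \{a,b\}^*$ of length $\ell$ and $p \in [\ell]$, let $\varphi_i(p)$ be $\sigma_i p$ if $w_p = a$, and $\sigma_i p + \beta_i$ if $w_p = b$. There exist $x,y \in [n]^*$ such that, for all such $w$ and up to additive constants independent of $w$:
\begin{enumerate}
\item[(i)] $g_1(w[xy,yx])$ is the maximum of $\sum_{i=1}^{n-1} \varphi_i(p_i)$ over positions $p_1 < \dots < p_{n-1}$;
\item[(ii)] $g_2(w[xy,yx])$ is the maximum of $\sum_{i=1}^{n-2} \varphi_i(p_i) + \sum_{i=2}^{n-1} \varphi_i(r_i)$ over positions $p_1 < \dots < p_{n-2}$ and $r_2 < \dots < r_{n-1}$ with $r_{i+1} \leq p_i$ for all $i \in [n-2]$.
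\end{enumerate}
\end{lemma}

\begin{proof}
Let $W = w[xy,yx]$, whose content does not depend on $w$, and put $D_i = N_i - N_{i+1}$. A path that leaves level $i$ at time $t_i$ covers $|W|_n + \sum_{i=1}^{n-1} D_i(t_i)$ marked edges. So, up to a constant, $g_1(W)$ is the maximum of this sum over $t_1 \leq \dots \leq t_{n-1}$.

For two paths, let $\lambda(t) \leq \mu(t)$ be the levels of their horizontal edges ending at time $t$. Replacing these by $\lambda' = \min(\lambda,n-1)$ and $\max(\mu,\lambda'+1)$ keeps both functions non-decreasing and loses no marked edge, so we may assume that $\lambda < \mu$ throughout. Hence, up to a constant, $g_2(W)$ is the maximum of $\sum_{i=1}^{n-2} D_i(t_i) + \sum_{i=2}^{n-1} D_i(t'_i)$ over non-decreasing sequences $(t_i)$ and $(t'_i)$ with $t'_{i+1} \leq t_i$.

Choose $y$ and $x_0$ with $|y|_i - |y|_{i+1} = \beta_i$ and $|x_0y|_i - |x_0y|_{i+1} = \sigma_i$ for all $i$. For a large integer $L$, put
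\[ C_i = i^L (i-1)^L \cdots 1^L \; n^L (n-1)^L \cdots (i+1)^L, \qquad x = C_{n-1} \cdots C_1 x_0. \]
Across a copy of $C_i$, every $D_j$ returns to its initial value. On the way, $D_i$ rises to a peak $L$ above that value, while the other $D_j$ never exceed theirs. Thus the peak of $D_i$ in block $p$ has height $L - \sigma_i + \varphi_i(p)$, and outside the copies of $C_i$ the function $D_i$ is bounded above independently of $L$.

For large $L$, an optimal choice of times in either maximum therefore puts each time with index $i$ strictly inside a copy of $C_i$. Moving each time to the peak of its copy preserves the constraints and does not lower the sum. Within a block the peaks come in the order $n-1,\dots,1$, so the constraints on times become the stated constraints on positions.
\end{proof}

We can now recover \cite[Corollaries 4.3 and 4.4]{Aird}, using the same kind of word $q$.

\begin{corollary} \label{ranks}
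For each $n \in \N$, some identity of $\Pb_n$ fails in both $\Pb_{n+1}$ and $UT_{n+1}(\T)$. In particular, plactic monoids of different ranks generate different varieties.
\end{corollary}

\begin{proof}
Let $q$ be the product of the words $bs$, where $s$ runs over all words of length $n-1$ and $s = a^{n-1}$ comes last. Put $u = q^naq^n$ and $v = q^nbq^n$. Then $\Pb_n$ satisfies $u[ab,ba] = v[ab,ba]$ by Theorem~\ref{main}, and $a^n$ is a factor of $u$ but not of $v$.

Apply Lemma~\ref{test}(i) in rank $n+1$, with every $\beta_i = -1$ and with the $\sigma_i$ chosen so that $\sum_i \sigma_i p_i = p_1 - p_n$. The maximum is at most $1-n$, with equality exactly when $a^n$ is a factor of $w$. So $g_1(u[xy,yx]) \neq g_1(v[xy,yx])$, and the identity fails in $\Pb_{n+1}$.

Finally, as in \cite{Cain,IzhPlactic}, send each letter $c \in [n+1]$ to the upper triangular matrix whose $(i,j)$ entry is $1$ if $i \leq c \leq j$, and $0$ for all other $i \leq j$. The image of a non-empty word $W$ has $(1,n+1)$ entry $g_1(W)$, so the identity also fails in $UT_{n+1}(\T)$.
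\end{proof}

The second part of Lemma~\ref{test} shows that one copy of $q$ on each side is not always enough.

\begin{proposition} \label{sharp}
Let $n \geq 4$. For some full word $q$, the identity $(qaq)[ab,ba] = (qbq)[ab,ba]$ holds in $UT_n(\T)$ but not in $\Pb_n$.
\end{proposition}

\begin{proof}
We first check that the identity holds in $UT_n(\T)$ for every full $q$ (compare \cite{IzhTri}). Let $X,Y \in UT_n(\T)$; by continuity we may assume that their diagonal entries are finite. An entry of $w[XY,YX]$ on or above the diagonal is the largest weight of a non-decreasing sequence of indices, and such a sequence changes value at no more than $n-1$ positions $p_i$ of $w$. Since $XY$ and $YX$ have the same diagonal, moving the changes, in order, to positions $p'_i$ carrying the same letters alters the weight by $\sum_i c_i(p'_i-p_i)$, where each $c_i$ is a difference of two diagonal entries. By Lemma~\ref{move}, for $w = qaq$ and for $w = qbq$ the largest weight is attained with no change at the central letter. It is therefore the same for both words.

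Now let $z = ba^{n-2}$. Cut a cyclic de Bruijn sequence of order $n-1$ just before $z$, and repeat its first $n-2$ letters at the end. This gives a full word $q$ that begins with $z$, has no other occurrence of $z$, and ends with $ba^{n-3}$. The second occurrence of $z$ ends at position $|q|+1$ in $qaq$, and ends later in $qbq$. We show that $g_2$ detects this position.

Apply Lemma~\ref{test}(ii) with $\ell = 2|q|+1$ and $K = \ell+1$. Take
\[ \sigma_1 = K^2, \qquad \sigma_{n-2} = -(K^2+K+1), \qquad \sigma_{n-1} = K, \]
and all other $\sigma_i = 0$. Take $\beta_{n-1} = H$ and all other $\beta_i = -H$. Let $w$ be $qaq$ or $qbq$. There are admissible choices of positions with $b$ at $r_{n-1}$ and $a$ at all the others: put $r_i = i$ for $2 \leq i \leq n-2$, and let $r_{n-1},p_1,\dots,p_{n-2}$ be the positions of the second occurrence of $z$. So, for large $H$, an optimal choice has these letters, and subject to this it minimises
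\[ K^2(p_{n-2}-p_1) + K(p_{n-2}-r_{n-1}) + p_{n-2} + (K^2+K+1)\,r_{n-2}. \]
Since $w$ begins with $z$, we have $r_i \geq i$ for $2 \leq i \leq n-2$, and we may take equality. As $K > \ell$, the first three terms are then minimised one after another. The first is least when the $p_i$ are consecutive. The second is then least when $r_{n-1} = p_1 - 1$, that is, when $r_{n-1},p_1,\dots,p_{n-2}$ form an occurrence of $z$; this cannot be the prefix, as $r_{n-1} > r_{n-2}$. The third is then least for the second occurrence of $z$. Hence $g_2(w[xy,yx])$ is a constant minus the position at which that occurrence ends, and it differs for $qaq$ and $qbq$.
\end{proof}

As $UT_k(\T)$ embeds in $UT_{k+1}(\T)$, Corollary~\ref{ranks} and Proposition~\ref{sharp} give the following.

\begin{corollary}
If $n \geq 4$, then there is no $k$ for which $\Pb_n$ and $UT_k(\T)$ generate the same variety.
\end{corollary}

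Proposition~\ref{sharp} also shows that the bound on $h$ in Theorem~\ref{main} is best possible for $n=4$ and $n=5$. We do not know what happens in higher rank.

\begin{question}
For $n \geq 6$, what is the least $h$ such that $\Pb_n$ satisfies \eqref{identity} for every full word $q$?
\end{question}

\end{document}
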